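# Homogeneous special pseudo-Kähler manifolds: arbitrary stabilizers and non-reductive groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alekseevsky and Cortés classified the homogeneous projective special pseudo-Kähler manifolds of semisimple groups with compact stabilizer. We remove the assumption on the stabilizer. The answer consists of three infinite families and fourteen further spaces, all globally symmetric. We then show that locally nothing else occurs for perfect groups, for reductive homogeneous spaces of unimodular groups, or for arbitrary groups when there is a compact or finite-volume form. The last two results follow from a dichotomy: a homogeneous special pseudo-Kähler manifold is either open in one of the listed spaces or carries an invariant vector field of nonzero divergence.

## 1. Introduction

Let $(V_{\mathbb R},\omega)$ be a real symplectic space of dimension $2n+2\ge4$, with complexification $V$. Put $\gamma(x,y)=i\omega(x,\bar y)$. A *special cone* is a connected $\mathbb C^*$-invariant complex Lagrangian submanifold $\mathcal C\subset V$ such that, for each $x\in\mathcal C$, we have $\gamma(x,x)\neq0$ and $\gamma$ is nondegenerate on $T_x\mathcal C$. The manifold $M=\mathbb P(\mathcal C)$, with the metric of Kähler potential $\log|\gamma(x,x)|$, is a *special pseudo-Kähler manifold* [AC]. We work up to real linear isomorphisms that preserve $\omega$ up to a factor.

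We call $M=G/H$ *homogeneous* if it is an orbit of a connected Lie subgroup $G\subset Sp(V_{\mathbb R})$. A *local automorphism* is an element of $Sp(V_{\mathbb R})$ mapping a nonempty open subset of $M$ onto another. A vector field is *invariant* if all local automorphisms preserve it. Let $\mathfrak a\subset\mathfrak{sp}(V_{\mathbb R})$ be the Lie algebra of all elements tangent to $\mathcal C$. A subalgebra is *transitive* if it spans $T_pM$ at some point $p$.

### Previous results

Cremmer and Van Proeyen [CVP] classified the symmetric examples with negative definite metric. Non-symmetric definite examples, with solvable transitive groups, were classified in [Ce, dWVP, Co]. In definite signature, unimodular groups are controlled by Hano's theorem [Ha].

In arbitrary signature, the best classification I know is that of Alekseevsky and Cortés [AC]. It assumes that $G$ is semisimple and $H$ is compact, and gives a list of locally symmetric spaces. Dorfmeister and Guan [DG] describe general pseudo-Kähler homogeneous spaces of reductive groups.

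Homogeneous *projective* Legendrian varieties are classified in [AC, LM, Bu], and [FL, Ye] give recognition theorems for them under global algebraic hypotheses. In our setting the complexified orbit need not be projective, and its closure can be singular.

### New results

We call the following pseudo-Hermitian symmetric spaces *standard*. Each is embedded as an open subset of a highest weight orbit in $\mathbb P(V)$. Groups are named up to coverings, and signatures are complex, with positive directions first.

| | $V$ | Space | Signature |
|---|---|---|---|
| 1 | $\mathbb C^{n+1}\oplus(\mathbb C^{n+1})^*$ | $SU(k+1,l)/S(U(1)\times U(k,l))$, $k+l\ge1$ | $(k,l)$ |
| 2 | $\mathbb C^2\otimes\mathbb C^{k+l+2}$ | $\mathbb CH^1\times SO_0(k+2,l)/(SO(2)\times SO_0(k,l))$, $k+l\ge1$ | $(k,l+1)$ |
| 3 | $\mathbb C^2\otimes\mathbb C^{2l+2}$ | $\mathbb CP^1\times SO^*(2l+2)/(U(1)\times SO^*(2l))$, $l\ge2$ | $(l+1,l)$ |
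| 4 | $S^3\mathbb C^2$ | $SL(2,\mathbb R)/SO(2)$ | $(0,1)$ |
| 5 | $\Lambda^3_0\mathbb C^6$ | $Sp(6,\mathbb R)/U(3)$ | $(0,6)$ |
| | | $Sp(6,\mathbb R)/U(2,1)$ | $(2,4)$ |
| 6 | $\Lambda^3\mathbb C^6$ | $SU(3,3)/S(U(3)\times U(3))$ | $(0,9)$ |
| | | $SU(5,1)/S(U(3)\times U(2,1))$ | $(6,3)$ |
| | | $SU(3,3)/S(U(2,1)\times U(1,2))$ | $(4,5)$ |
| | | $SL(6,\mathbb R)/SL(3,\mathbb C)U(1)$ | $(3,6)$ |
| 7 | half-spin $\mathbb C^{32}$ | $SO^*(12)/U(6)$ | $(0,15)$ |
| | | $SO^*(12)/U(4,2)$ | $(8,7)$ |
| | | $SO_0(10,2)/U(5,1)$ | $(10,5)$ |
| | | $SO_0(6,6)/U(3,3)$ | $(6,9)$ |
| 8 | $\mathbb C^{56}$ | $E_{7(-25)}/E_6U(1)$ | $(0,27)$ |
| | | $E_{7(-25)}/E_{6(-14)}U(1)$ | $(16,11)$ |
| | | $E_{7(7)}/E_{6(2)}U(1)$ | $(12,15)$ |

These spaces come from familiar orbits in Freudenthal triple systems; see for example [Hi, BFGM]. What is new is that they exhaust the following classes.

**Theorem A.** *Let $M=G/H$ be a homogeneous special pseudo-Kähler manifold, of any signature and with any stabilizer.*

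1. *If $G$ is semisimple, or more generally reductive, then $M$ is a standard space. Every standard space occurs.*
2. *$M$ is an open subset of a standard space in each of these cases:*
   - *(i) $G$ is perfect;*
   - *(ii) $G$ is unimodular and $\mathfrak h$ has an $\mathfrak h$-invariant complement in $\mathfrak g$;*
   - *(iii) $M$ has a finite-volume quotient by a group of automorphisms acting freely and properly discontinuously;*
   - *(iv) some compact manifold has an atlas with values in $M$ whose transition maps are local automorphisms.*

In particular, every compact locally homogeneous special pseudo-Kähler manifold is locally symmetric.

Part 1 could also be approached by combining [DG] with [LM, Bu]; our proof uses neither. Part 2 cannot be proved by showing that $G$ is reductive: the Poincaré group is perfect and is transitive on $SU(2,2)/S(U(1)\times U(1,2))$. Both parts come from the following intrinsic characterization, in which $h$ is the Hesse potential defined in §2.

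**Theorem B.** *For a homogeneous special pseudo-Kähler manifold $M$, the following are equivalent.*

- *(a) $M$ is an open subset of a standard space.*
- *(b) Some positive integer power of $h$ is a polynomial.*
- *(c) $[\mathfrak a,\mathfrak a]$ is transitive.*
- *(d) Every invariant vector field is divergence-free.*
- *(e) $\mathfrak a$ has a transitive unimodular subalgebra in which the isotropy algebra has an invariant complement.*
- *(f) The isotropy algebra of $\mathfrak a$ annihilates no nonzero tangent vector.*

Theorem C in §6 determines the transitive semisimple groups. It also classifies the compact-stabilizer case for all unimodular groups, which adds one family and one space to the list in the arXiv version of [AC]. We do not classify the homogeneous manifolds that fail the conditions of Theorem B. Section 7 gives examples of these, showing that our hypotheses are needed.

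## 2. Preliminaries

From now on $M$ is homogeneous. Fix $x_0\in\mathcal C$ and put
$$p=[x_0],\qquad y_0=\bar x_0,\qquad v_0=x_0+y_0,\qquad \Pi=\mathbb Cx_0\oplus\mathbb Cy_0 .$$
Let $\mathfrak a_p$ be the isotropy algebra of $p$.

Since $\mathcal C$ is a Lagrangian cone, $A\in\mathfrak{sp}(V)$ is tangent to $\mathcal C$ exactly when $\omega(Ax,x)=0$ on $\mathcal C$. By analyticity this can be checked on any open subset, so local automorphisms normalize $\mathfrak a$. The algebra $\mathfrak a_{\mathbb C}$ consists of the elements tangent to both $\mathcal C$ and $\bar{\mathcal C}$.

### The Hesse potential

Nondegeneracy of $\gamma$ on $T_{x_0}\mathcal C$ means that $V=T_{x_0}\mathcal C\oplus T_{y_0}\bar{\mathcal C}$. Hence a subalgebra $\mathfrak g\subset\mathfrak a$ is transitive at $p$ exactly when
$$\mathfrak g_{\mathbb C}v_0+\Pi=V. \tag{1}$$
Moreover, each $v$ near $v_0$ is uniquely $x+y$, with $x\in\mathcal C$ near $x_0$ and $y\in\bar{\mathcal C}$ near $y_0$. Define
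$$h(x+y)=\omega(x,y).$$
Up to a constant factor this is the usual Hesse potential [Fr, Hi]. It is holomorphic, homogeneous of degree two, nonzero at $v_0$, and imaginary on $V_{\mathbb R}$.

For a function $F$, define $\xi_F$ by $dF=\omega(\xi_F,\cdot)$. Both cones are Lagrangian, so $dh=\omega(dv,y)+\omega(x,dv)$. Therefore
$$\xi_h=x-y. \tag{2}$$
The derivative $J=D\xi_h$ is $+1$ on $T_x\mathcal C$ and $-1$ on $T_y\bar{\mathcal C}$. In particular $J^2=1$.

**Lemma 1.** *The algebra $\mathfrak a_{\mathbb C}$ annihilates $h$. Conversely, if $A\in\mathfrak{sp}(V)$ satisfies $dh_v(Av)=c\,h(v)$ for a constant $c$, then $A\in\mathfrak a_{\mathbb C}$.*

*Proof.* The first statement follows from the definition. For the second, $h\circ e^{tA}=e^{ct}h$ gives $e^{-tA}J(e^{tA}v)e^{tA}=e^{ct}J(v)$. Since $J^2=1$, we get $c=0$. Thus $e^{tA}$ commutes with the maps $v\mapsto\frac12(v\pm\xi_h(v))$, whose images are open in $\mathcal C$ and $\bar{\mathcal C}$. ∎

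**Lemma 2.** *If $h^k$ is rational for an integer $k\ne0$, then $h^2$ is rational. If $k>0$ and $h^k$ is a polynomial, then so is $h^2$.*

*Proof.* Write $h^k=c\prod P_j^{k_j}$ with distinct irreducible $P_j$. Continuation around a general point of $\{P_j=0\}$ multiplies $h$, and hence $J$, by $e^{2\pi ik_j/k}$. The identity $J^2=1$ persists under continuation, so $2k_j/k\in\mathbb Z$. ∎

### Invariant forms and vector fields

Let $\mathfrak g\subset\mathfrak a$ be transitive at $p$, with isotropy algebra $\mathfrak h$. We identify $\mathfrak g$-invariant forms near $p$ with $\mathfrak h$-invariant alternating forms on $\mathfrak g/\mathfrak h$. Put
$$f(A)=\omega(Ax_0,y_0)/\omega(x_0,y_0).$$
For $A,A'\in\mathfrak a$ we have
$$f([A,A'])=2i\,\operatorname{Im}\gamma(Ax_0,A'x_0)/\gamma(x_0,x_0).$$
So $df=-f([\cdot,\cdot])$ is a nonzero multiple of the Kähler form $\Omega$. For $A\in(\mathfrak a_p)_{\mathbb C}$ we have $Ax_0=f(A)x_0$ and $Ay_0=-f(A)y_0$.

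On any local homogeneous space with an invariant volume form, the $\mathfrak g$-invariant vector fields are the generators of right translations by elements $A$ normalizing $\mathfrak h$. The divergence of such a field is the constant
$$-\operatorname{tr}(\operatorname{ad}A\mid\mathfrak g/\mathfrak h). \tag{3}$$

**Lemma 3.**

1. *If $\mathfrak g$ is unimodular and $\mathfrak g=\mathfrak h\oplus\mathfrak m$ with $[\mathfrak h,\mathfrak m]\subset\mathfrak m$, then all $\mathfrak g$-invariant vector fields near $p$ are divergence-free.*
2. *If all $\mathfrak g$-invariant vector fields near $p$ are divergence-free, then $\Omega+d\vartheta$ is nondegenerate for every complex $\mathfrak g$-invariant 1-form $\vartheta$.*

*Proof.* (1) If $A\in\mathfrak m$ normalizes $\mathfrak h$, then $[A,\mathfrak h]\subset\mathfrak h\cap\mathfrak m=0$. So (3) equals $-\operatorname{tr}(\operatorname{ad}A\mid\mathfrak g)=0$.

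(2) The hypothesis says that all $\mathfrak g$-invariant $(2n-1)$-forms are closed. The difference $(\Omega+d\vartheta)^n-\Omega^n$ is the differential of such a form. ∎

## 3. Polynomial potentials

We prove (b)⇒(a), and that the standard spaces are special. By Lemma 2 we may assume that $q=h^2$ is a quartic polynomial. It is real on $V_{\mathbb R}$.

### Step 1: a grading element

Define a quadratic map $\mu:V\to\mathfrak{sp}(V)$ by
$$\mu(v)v'=\tfrac12D\xi_q(v)v'-\omega(v,v')v .$$
The expression $\omega(\mu(v)v',v')=\frac12D^2q_v(v',v')-\omega(v,v')^2$ is symmetric in $v,v'$. By (2),
$$\mu(x+y)v'=hJv'-2\omega(x,v')y-2\omega(y,v')x. \tag{4}$$
Hence $\mu(ax+by)=ab\,\mu(x+y)$ for $(a,b)$ near $(1,1)$, and therefore for all $a,b$. In particular $\mu(x)=\mu(y)=0$. By symmetry, $\omega(\mu(v)x,x)=\omega(\mu(v)y,y)=0$ for every $v$. Thus $\mu$ takes values in $\mathfrak a_{\mathbb C}$.

Put $Z=\mu(v_0)/h(v_0)$, so that $iZ\in\mathfrak a$. By (4), the eigenspace decomposition of $Z$ is $V=V_3\oplus V_1\oplus V_{-1}\oplus V_{-3}$, where
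$$V_3=\mathbb Cx_0,\qquad V_{-3}=\mathbb Cy_0,\qquad V_3\oplus V_1=T_{x_0}\mathcal C=\mathfrak a_{\mathbb C}x_0 .$$

The $\mathfrak a$-module $V_{\mathbb R}$ is irreducible. Indeed, a real submodule that is $\omega$-orthogonal to $x_0$ is orthogonal to $\mathfrak a_{\mathbb C}x_0+\mathfrak a_{\mathbb C}y_0=V$, so it is zero. The complexification of any other real submodule is $Z$-graded and projects onto $V_{-3}$. It therefore contains $y_0$ and $x_0$, and equals $V$.

### Step 2: the complex types

Suppose first that $V$ is reducible. Then $V=U\oplus\bar U$ for a submodule $U$ of dimension $n+1$, and we may assume that the eigenline $V_3$ lies in $U$. It follows that $U=T_{x_0}\mathcal C$ and that $\mathcal C$ is open in this Lagrangian subspace. This is row 1. Conversely, any nondegenerate Hermitian space $U$ gives such a cone in $U\oplus\bar U$.

Now suppose that $V$ is irreducible. Then $\mathfrak s=\mathfrak a_{\mathbb C}\subset\mathfrak{sp}(V)$ is semisimple. The following weight count is familiar from [Gr, FL].

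Choose a Cartan subalgebra containing $Z$, and positive roots for which $Z$ is dominant. Then $x_0$ is a highest weight vector, of weight $\lambda$ say. Since $\mathfrak sx_0=V_3\oplus V_1$, every root with $(\alpha,\lambda)>0$ satisfies $\alpha(Z)=2$. In each simple ideal this applies to the highest root and to at least one simple root. So in each ideal exactly one simple root is nonzero on $Z$, and it has coefficient one in the highest root. Also $\lambda=\sum d_j\varpi_j$, where $d_j\ge1$ and the $\varpi_j$ are the corresponding fundamental weights.

Since $V$ is self-dual, so is each $\varpi_j$. The possibilities, up to diagram automorphisms, are
$$(A_{2r-1},\varpi_r),\quad (C_r,\varpi_r),\quad (D_{2r},\varpi_{2r}),\quad (B_l,\varpi_1),\quad (D_l,\varpi_1),\quad (E_7,\varpi_7).$$
Their values on $Z$ are $r,r,r,2,2,3$ respectively. The equation $\lambda(Z)=3$ leaves the six types below. Each of these modules is symplectic, and its highest weight cone is Lagrangian because the tangent space is $V_3\oplus V_1$.

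Let $\mathfrak j$ be the $(-2)$-eigenspace of $\operatorname{ad}Z$, with cubic form $N(u)=\omega(u^3x_0,x_0)$. Let $\Gamma$ be the group of automorphisms of $\mathfrak s$ fixing $Z$ and the isomorphism class of $V$. It is generated by the centralizer of $Z$ in the adjoint group and the diagram automorphisms fixing $\lambda$. It acts faithfully on $\mathfrak j$, as follows.

| $\mathfrak s$ | $\mathfrak j$ | $N$, up to scale | $\Gamma$ |
|---|---|---|---|
| $\mathfrak{sl}_2$ | $\mathbb C$ | $t^3$ | $\mathbb C^*$ |
| $\mathfrak{sl}_2\oplus\mathfrak{so}_{m+2}$, $m\ge1$ | $\mathbb C\oplus\mathbb C^m$ | $tQ(u)$, $Q$ nondegenerate | $\mathbb C^*\times CO(Q)$ |
| $\mathfrak{sp}_6$ | $S^2\mathbb C^3$ | $\det$ | $u\mapsto gug^T$ |
| $\mathfrak{sl}_6$ | $M_3(\mathbb C)$ | $\det$ | $u\mapsto gug'$, $u\mapsto gu^Tg'$ |
| $\mathfrak{so}_{12}$ | $\Lambda^2\mathbb C^6$ | Pfaffian | $u\mapsto gug^T$ |
| $\mathfrak e_7$ | $\mathbb C^{27}$ | Cartan cubic | $\mathbb C^*\cdot E_6$ |

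For $m=2$, the group $\Gamma$ also contains all permutations of the three linear factors of $N$.

### Step 3: the real forms

By Cartan's theory, real forms of $\mathfrak s$ containing $iZ$ correspond, up to conjugacy, to automorphisms $\theta$ with $\theta^2=1$ and $\theta Z=Z$, namely their Cartan involutions. The module $V$ is self-conjugate exactly when $\theta\in\Gamma$. In that case $N\circ\theta=\epsilon N$ with $\epsilon=\pm1$.

Let $\Theta$ be the involution of $V$ that fixes $x_0$ and implements $\theta$. Since $\Theta u^3x_0=(\theta u)^3x_0$, it acts on $V_{-3}$ by $\epsilon$. The associated compact form preserves a positive Hermitian form $\langle\,,\rangle$ and a quaternionic structure $\iota$, and $\iota$ exchanges $V_3$ and $V_{-3}$.

Up to scalars, the only antilinear map commuting with the real form is $\Theta\iota$. Evaluating on $x_0$ gives $(\Theta\iota)^2=-\epsilon$. Thus $V$ has an invariant real structure exactly when
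$$\sigma=-\theta|_{\mathfrak j}\quad\text{preserves }N.$$
The real structure and $\omega$ are then unique up to scalars, and $\gamma$ is proportional to $\langle\Theta\cdot,\cdot\rangle$. Hence the highest weight cone is special at $x_0$, and the metric has signature
$$(\dim\ker(\sigma+1),\ \dim\ker(\sigma-1)).$$
The real orbit of $p$ is open in the complex one. It is symmetric, with stabilizer the centralizer of $Z$.

It remains to list the $\Gamma$-classes of elements $\sigma\in\Gamma$ with $\sigma^2=1$ and $N\circ\sigma=N$. Write $I_{a,b}=\operatorname{diag}(1^a,(-1)^b)$.

- For $t^3$, only $\sigma=1$ occurs. This is row 4.
- For $tQ(u)$, we have $\sigma=(\eta,A)$ with $\eta=\pm1$, $A^2=1$ and $Q\circ A=\eta Q$. If $\eta=1$, the class is determined by $k=\dim\ker(A+1)$, giving row 2. If $\eta=-1$, the eigenspaces of $A$ are complementary and isotropic, giving one class with $m=2l$, which is row 3. For $m=2$, every involution fixes a linear factor of $N$ up to scale, so no further classes arise, and $\eta=-1$ is conjugate to $k=2$.
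- For $S^2\mathbb C^3$, we may take $g^2=1$ and $\det g=1$. So $g=1$ or $I_{1,2}$, giving row 5.
- For $M_3(\mathbb C)$, we may take $g^2=g'^2=1$ and $\det g=\det g'=1$. So $(g,g')=(1,1)$, $(1,I_{1,2})$ or $(I_{1,2},I_{1,2})$. An involution in the other component is conjugate to $u\mapsto\pm u^T$, and only the plus sign preserves $\det$. This gives row 6.
- For $\Lambda^2\mathbb C^6$, the matrix $g$ is determined up to sign, with $g^2=\pm1$ and $\det g=1$. So $g=1$, $I_{4,2}$, $iI_{5,1}$ or $iI_{3,3}$, giving row 7.
- For $\mathbb C^{27}$, the element $\sigma$ lies in the simply connected $E_6$. Besides the identity there are two classes, of types $D_5T_1$ and $A_5A_1$. Their $(-1)$-eigenspaces have dimensions $16$ and $12$. This gives row 8.

In each case the names of the real forms are read off from $\theta$.

### Step 4: the orbits

Let $X$ be the highest weight orbit of $p$ in $\mathbb P(V)$, and put $X^\times=\{[x]\in X:\gamma(x,x)\ne0\}$.

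**Lemma 4.** *Let $G\subset Sp(V_{\mathbb R})$ be connected and semisimple, with complexification transitive on $X$. Then the $G$-orbits in $X^\times$ are its connected components.*

*Proof.* Let $[x]\in X^\times$. The stabilizers of $[x]$ and $[\bar x]$ in $\mathfrak g_{\mathbb C}$ are parabolic, so they share a Cartan subalgebra. Since $\omega(x,\bar x)\ne0$, the weights of $x$ and $\bar x$ are opposite. The two parabolics are therefore opposite, and their intersection has codimension $2n$. So every $G$-orbit in $X^\times$ is open. ∎

By analyticity, $M$ is a connected open subset of $X^\times$. It therefore lies in the standard space through $p$. This proves (b)⇒(a).

## 4. A transitive commutator algebra

We prove (c)⇒(b). Choose $p$ so that $[\mathfrak a,\mathfrak a]$ is transitive at $p$.

Let $\mathbf D$ be the commutator subgroup of the connected algebraic hull of $\mathfrak a_{\mathbb C}$. Its Lie algebra is $[\mathfrak a,\mathfrak a]_{\mathbb C}$ [Bo, 7.9]. Its radical is unipotent, so it has no nontrivial characters. Put $R=\mathbb C[V]^{\mathbf D}$. Factors of nonzero elements of $R$ lie in $R$, and every invariant rational function is a quotient of coprime elements of $R$.

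By Rosenlicht's theorem [PV, §2.3], the transcendence degree of $R$ is the codimension of a general orbit. This is at most two by (1), and at least one because $h$ is invariant.

If it is one, take a homogeneous $P\in R$ of degree $m>0$. Then $dP\wedge dh=0$, and Euler's identity shows that $P^2/h^m$ is constant. This is (b).

We now assume that the codimension is two and derive a contradiction.

### Restriction to $\Pi$

Write the points of $\Pi$ as $ax_0+by_0$. By (1), $\mathbf D\Pi$ is dense, so restriction $R\to\mathbb C[a,b]$ is injective. We need two properties of this map.

**(I)** *It takes the Poisson bracket to a nonzero constant multiple of the Jacobian determinant.*

Near $v_0$ the orbits form a foliation transverse to $\Pi$. Extend $a$ and $b$ to be constant on the leaves. Then $h=h(v_0)ab$. By (2), $\xi_h=a\partial_a-b\partial_b$ along $\Pi$. Hence $\{a,b\}$ is a nonzero constant, which proves (I).

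**(II)** *If $P\in R$ is homogeneous of degree $m>0$, then $ab$ divides $P|_\Pi$.*

The function $|P(x)|^2/|\gamma(x,x)|^m$ on $M$ is constant near $p$, by transitivity. If it were nonzero, the Kähler potential would be pluriharmonic. So $P(x_0)=0$. Applying this to the conjugate polynomial gives $P(y_0)=0$.

### A pencil of invariants

The field $K$ of invariant rational functions of degree zero embeds in $\mathbb C(a/b)$ and is not $\mathbb C$. By Lüroth's theorem, $K=\mathbb C(t)$ with $t=P_1/P_2$, where $P_1,P_2\in R$ are coprime and homogeneous of the same degree $m$. For $\lambda\in\mathbb P^1$, let $Q_\lambda$ be the member of their pencil defining $t=\lambda$. These members are pairwise coprime.

By (I), $W=\{P_1,P_2\}$ is a nonzero invariant of degree $2m-2$. Since $W^m/P_2^{2m-2}\in\mathbb C(t)$, we have, up to a constant,
$$W^m=\prod_\lambda Q_\lambda^{m\kappa_\lambda},\qquad \kappa_\lambda\ge0,\qquad \sum_\lambda\kappa_\lambda=2-\frac2m. \tag{5}$$
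Suppose an irreducible polynomial divides $Q_\lambda$ exactly $e$ times. It divides $W$ exactly $e\kappa_\lambda$ times by (5), and at least $e-1$ times by the Leibniz rule. Consequently,
$$\kappa_\lambda<1\ \Longrightarrow\ \kappa_\lambda=1-\frac1{e_\lambda}\ \text{ for an integer }e_\lambda,\text{ and }Q_\lambda\text{ is an }e_\lambda\text{-th power}. \tag{6}$$
In particular, every nonzero $\kappa_\lambda$ is at least $\frac12$. So at most three are nonzero.

**Case 1: three are nonzero.** All three are then less than one, and (5) gives $\sum1/e_\lambda>1$, the sum being over these three points. So there is a Galois covering $\Phi:\mathbb P^1\to\mathbb P^1$ branched exactly over these points, with indices $e_\lambda$.

We use the classical lifting argument of Halphen. By (6), the map $t:V\setminus\{P_1=P_2=0\}\to\mathbb P^1$ lifts locally through $\Phi$, and the germs of lifts form an unramified covering of its domain. The domain is simply connected, because the removed set has codimension two. So there is a global lift $\tilde t$.

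This lift is algebraic and single-valued, hence rational. It is constant on orbits of the connected group $\mathbf D\times\mathbb C^*$. Thus $\tilde t\in\mathbb C(t)$, contradicting $\deg\Phi>1$.

**Case 2: at most two are nonzero.** Write $P_j|_\Pi=c\,p_j$ with coprime binary forms $p_1,p_2$ of degree $\delta\ge1$, and put $\varphi=p_1/p_2$. For $z\in\mathbb P(\Pi)$, let $c_z$ be the order of $c$ at $z$ and $r_z$ the ramification index of $\varphi$.

By (I), $W|_\Pi$ is a nonzero multiple of $c^2\operatorname{Jac}(p_1,p_2)$, so it has order $2c_z+r_z-1$ at $z$. Comparison with (5) gives
$$\frac{2c_z}m=1-r_z\bigl(1-\kappa_{\varphi(z)}\bigr). \tag{7}$$
If $\kappa_{\varphi(z)}=0$, this forces $c_z=0$ and $r_z=1$. So $\varphi$ is unramified outside the fibres over the at most two points where $\kappa\neq0$. By Riemann–Hurwitz, these fibres contain at most two points altogether.

By (II), these points are $[x_0]$ and $[y_0]$, and both then have $r_z=\delta$. Complex conjugation preserves the pencil and exchanges the two points. Hence both have $c_z=(m-\delta)/2$.

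Now (7) gives $\kappa_{\varphi(z)}=1-1/m$ at these points. By (6), some $Q_\lambda$ is the $m$-th power of a linear form. That form lies in $R$, so its restriction to $\Pi$ is nonzero and divisible by $ab$. This is impossible, and (c)⇒(b) is proved.

## 5. Divergence-free invariant vector fields

We prove (d)⇒(b). The plan is to show that $h^2$ is rational, and that a pole would produce a vector that is both null and non-null.

### Step 1: algebraicity

Suppose that $f$ vanishes on $\mathfrak a_p$. Then
$$\vartheta_{[x]}(A\cdot[x])=i\gamma(Ax,x)/\gamma(x,x),\qquad A\in\mathfrak a,$$
defines a real 1-form preserved by all local automorphisms, and $d\vartheta$ is a nonzero multiple of $\Omega$. The $\Omega$-dual vector field is invariant and has nonzero divergence, contrary to (d).

So $f(\mathfrak a_p)\ne0$, and $x_0-y_0\in\mathfrak a_{\mathbb C}v_0$. By (1), the algebra $\hat{\mathfrak a}=\mathfrak a_{\mathbb C}\oplus\mathbb C\,\mathrm{Id}$ satisfies $\hat{\mathfrak a}v_0=V$.

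If $A\in\mathfrak{sp}(V)$ normalizes $\mathfrak a_{\mathbb C}$, then $dh_v(Av)/h(v)$ is $\hat{\mathfrak a}$-invariant and hence constant. By Lemma 1, $\mathfrak a_{\mathbb C}$ is its own normalizer. It is therefore the Lie algebra of a connected algebraic group $\mathbf A$, and $\mathbf A\times\mathbb C^*$ has an open orbit $O\ni v_0$.

Taking a semisimple part, choose a semisimple $C\in(\mathfrak a_p)_{\mathbb C}$ with $f(C)=1$. Its flow shows that $O$ contains all $ax_0+by_0$ with $ab\neq0$.

The normalizer of $\mathfrak a$ in $Sp(V_{\mathbb R})$ has Lie algebra $\mathfrak a$ and contains all local automorphisms. Its stabilizer at $p$ is real algebraic, so it has finitely many components. Averaging an $\mathfrak a$-invariant germ of a vector field over these components preserves its divergence, and the average extends to an invariant vector field on $M$. Thus (d) implies:

$(*)$ *Every $\mathfrak a$-invariant vector field near $p$ is divergence-free.*

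We also need the corresponding statement on $V$:

$(**)$ *Every $\hat{\mathfrak a}$-invariant holomorphic vector field near $v_0$ preserves $\nu=h^{-n-1}\omega^{n+1}$.*

To prove this, note that the isotropy algebra of $v_0$ in $\hat{\mathfrak a}$ is $\mathfrak k=(\mathfrak a_p)_{\mathbb C}\cap\ker f$. Its normalizer $\mathfrak n$ contains $C$, so $\mathfrak n=[C,\mathfrak n]+\mathfrak n^C$. The trace (3) on $\hat{\mathfrak a}/\mathfrak k$ vanishes on $[C,\mathfrak n]$. An element of $\mathfrak n^C$ normalizes $\mathfrak k+\mathbb CC+\mathbb C\,\mathrm{Id}$ and has the same trace on the quotient by this subalgebra. That quotient is $(\mathfrak a/\mathfrak a_p)_{\mathbb C}$, so the trace vanishes by $(*)$.

### Step 2: the denominator of $h^2$

General $\mathbf A$-orbits have codimension one, so there is a nonconstant invariant rational function. The homogeneous components of its numerator and denominator are semi-invariants with a common character. A suitable ratio of two of them is a nonconstant homogeneous invariant, of degree $k$ say. Its square divided by $h^k$ is $\hat{\mathfrak a}$-invariant, hence constant, and $k\ne0$. By Lemma 2,
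$$h^2=F/B$$
with coprime real homogeneous polynomials $F$ and $B$, where $\deg F=\deg B+4$.

Suppose, for a contradiction, that $m=\deg B>0$. The polynomial $B$ is a semi-invariant of $\mathbf A$ and has no zero on $O$. Let $\psi$ be the differential of its character, and put
$$w=\log B-\tfrac m2\log h.$$
Then $dw_v(Av)=\psi(A)$ for $A\in\mathfrak a_{\mathbb C}$, and $dw_v(v)=0$.

For $A\in\mathfrak a_p$, the curve $e^{tA}v_0$, $t\in\mathbb R$, is bounded and $\psi(A)$ is real. Hence $\psi(\mathfrak a_p)=0$. It follows that the $\hat{\mathfrak a}$-invariant function $dw(\xi_h)$ vanishes. So the rational function $e^{4w}$ satisfies
$$e^{4w}(ax+by)=e^{4w}(x+y),\qquad ab\ne0. \tag{8}$$
Since $dw$ is real, $\xi_w(v_0)=u+\bar u$ with $u\in T:=T_{x_0}\mathcal C$. By (8), $\omega(u,y_0)=\omega(\bar u,x_0)=0$. Moreover,
$$\psi(A)=\omega(\bar u,Ax_0)+\omega(u,Ay_0). \tag{9}$$

### Step 3: $\omega(u,\bar u)=0$

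The first summand in (9) is the $(1,0)$-part of the $\mathfrak a$-invariant 1-form $\psi$, so it is $\mathfrak a$-invariant. For $t\in\mathbb C$ put
$$z_t=y_0+t\bar u,\qquad f_t(A)=\omega(z_t,Ax_0).$$
By $(*)$ and Lemma 3, the kernel of $df_t$ on $\mathfrak a_{\mathbb C}$ is exactly $(\mathfrak a_p)_{\mathbb C}$, for every $t$.

Let $\mathbf P$ be the identity component of the stabilizer of $p$ in $\mathbf A$. It has codimension $n$ and acts on $\mathbb P(V/T)\cong\mathbb P^n$. Suppose that $A\in\operatorname{Lie}\mathbf P$ fixes $[z_t]$, and write $Ax_0=\lambda x_0$. Since $\omega(z_t,x_0)\ne0$, we have $Az_t\equiv-\lambda z_t$ modulo $T$. For every $A'\in\mathfrak a_{\mathbb C}$,
$$f_t([A,A'])=-\omega(Az_t+\lambda z_t,A'x_0)=0 .$$
Hence $A$ lies in $(\mathfrak a_p)_{\mathbb C}$, which has codimension $n$ in $\operatorname{Lie}\mathbf P$. Therefore the whole affine line $\{[z_t]:t\in\mathbb C\}$ lies in the unique open $\mathbf P$-orbit.

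Since $\psi$ vanishes on the isotropy algebra of $[y_0]$, a positive power of the character of $B$ descends to a nowhere vanishing regular function on that orbit. Such a function is constant on an affine line.

Choose $A\in\operatorname{Lie}\mathbf P$ generating the tangent vector of our line at $[y_0]$, so that $Ay_0\equiv\bar u$ modulo $T+\mathbb Cy_0$. Then $\psi(A)=0$. By (9), this says that $\omega(u,\bar u)=0$.

### Step 4: $\omega(u,\bar u)\neq0$

We use logarithmic gradient maps, as in Sato's theory of prehomogeneous vector spaces [Sa]. For $s\in\mathbb C$, consider the rational map
$$\Psi_s=\xi_{\log h}+s\,\xi_w .$$
It is regular on $O$, equivariant under $\mathbf A$, and homogeneous of degree $-1$.

We have $D\Psi_0=h^{-1}(J-h^{-1}\xi_h\otimes dh)$. Since $J\xi_h=v$ and $dh(v)=2h$,
$$\det D\Psi_0=\pm h^{-2n-2}=\pm(B/F)^{n+1}.$$
By equivariance, $\det D\Psi_s=\Delta(s)\det D\Psi_0$ for a polynomial $\Delta$ with $\Delta(0)=1$. The map $\Psi_{2/m}=\frac2m\xi_{\log B}$ is regular off $\{B=0\}$, whereas $\det D\Psi_0$ has poles along $\{F=0\}$. So $\Delta(2/m)=0$, and $\Delta$ is nonconstant.

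Put $v(s)=\Psi_s(v_0)$. Then $v(0)=(x_0-y_0)/h(v_0)$ lies in $O$; choose branches of $h$ and $w$ near this point. For small $s$, the local biholomorphisms $\Psi_0^{-1}\circ\Psi_s$ commute with $\hat{\mathfrak a}$, and the family starts at the identity. By $(**)$ they preserve $\nu$. As $\Psi_0^*\nu$ is a constant multiple of $\nu$, we obtain $\Psi_s^*\nu=\Psi_0^*\nu$. This means that
$$h(v(s))^{n+1}=\Delta(s)\,h(v(0))^{n+1}. \tag{10}$$

Next, for small $s$,
$$(d\log h-s\,dw)_{v(s)}=\omega(\cdot,v_0).$$
Indeed, both sides take the value $2$ on $v(s)$ and the value $-s\psi(A)$ on $Av(s)$, and these vectors span $V$. Evaluate this identity on $v'(s)=\xi_w(v_0)$. The right side gives $dw_{v_0}(v_0)=0$, so
$$\frac d{ds}\log h(v(s))=s\,\frac d{ds}w(v(s)).$$
The function $\beta(s)=e^{4w}(v(s))$ is rational, and it is finite and nonzero at $0$. With (10), we get an identity of rational functions:
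$$\frac{\Delta'}{\Delta}=\frac{n+1}4\,s\,\frac{\beta'}{\beta}. \tag{11}$$

Let $s_j$ be the roots of $\Delta$, with multiplicities $k_j>0$. Taking residues in (11) gives $4k_j=(n+1)s_j\operatorname{ord}_{s_j}\beta$. Hence every $s_j$ is real. Differentiating (11) at $0$ now gives
$$\frac{n+1}4\,\frac{\beta'(0)}{\beta(0)}=-\sum_j\frac{k_j}{s_j^2}\neq0 .$$
On the other hand, differentiate (8) in $x$ and $y$, with $a=-b=1/h(v_0)$. This yields
$$\frac{\beta'(0)}{4\beta(0)}=dw_{v(0)}(u+\bar u)=h(v_0)\,dw_{v_0}(u-\bar u)=-2h(v_0)\,\omega(u,\bar u).$$
So $\omega(u,\bar u)\ne0$, contradicting Step 3. Thus $B$ is constant, and (d)⇒(b) is proved.

## 6. The main theorems and the transitive groups

**Proof of Theorem B.** A standard space is a symmetric space of a semisimple group, and its isotropy algebra contains the complex structure. So (a) implies (c), (e) and (f). Lemma 3 gives (e)⇒(d), and (f)⇒(d) is immediate. Sections 4 and 5 prove (c)⇒(b) and (d)⇒(b). Section 3 proves (b)⇒(a). ∎

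**Proof of Theorem A(2).** Case (i) gives condition (c), and case (ii) gives condition (e).

In the other two cases, an invariant vector field has constant divergence and descends to the manifold in question. In case (iv), Stokes' theorem forces the divergence to vanish. In case (iii), the field is complete because it is $G$-invariant. Its flow cannot rescale a finite total volume, so again the divergence vanishes. Thus (d) holds in both cases. ∎

**Proof of Theorem A(1).** The centre of $\mathfrak g$ lies in the kernel of $df$, so it acts trivially on $M$. We may therefore assume that $G$ is semisimple. By Theorem B, $M$ is open in a standard space.

Let $\mathbf S$ be the connected group with Lie algebra $[\mathfrak a,\mathfrak a]_{\mathbb C}$, and let $\mathbf L$ be the stabilizer of $(p,\bar p)$ in $\mathbf S$, a Levi subgroup. The complexification $\mathbf G$ of $G$ has an open orbit on $\mathbf S/\mathbf L$. Luna [Lu] proved that, for reductive subgroups $\mathbf G,\mathbf L$ of a reductive group $\mathbf S$, the general $\mathbf G$-orbit in $\mathbf S/\mathbf L$ is closed. So $\mathbf G$ is transitive on $\mathbf S/\mathbf L$, and hence on $X$. By Lemma 4, $M$ is the whole standard space. Section 3 shows that every standard space occurs. ∎

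**Theorem C.**

1. *The transitive semisimple algebras on a standard space are the algebra shown in the table of §1 and those obtained by replacing one simple factor by a subalgebra, as follows:*
   - *row 1: $\mathfrak{sp}(a,b)\subset\mathfrak{su}(2a,2b)$ and $\mathfrak{sp}(2r,\mathbb R)\subset\mathfrak{su}(r,r)$;*
   - *row 2: $\mathfrak g_2\subset\mathfrak{so}(7)$, $\mathfrak g_{2(2)}\subset\mathfrak{so}(4,3)=\mathfrak{so}(3,4)$, $\mathfrak{spin}(7)\subset\mathfrak{so}(8)$ and $\mathfrak{spin}(4,3)\subset\mathfrak{so}(4,4)$;*
   - *row 3: $\mathfrak{spin}(6,1),\ \mathfrak{spin}(5,2)\subset\mathfrak{so}^*(8)$;*
   - *row 7: $\mathfrak{so}(10,1),\ \mathfrak{so}(9,2)\subset\mathfrak{so}(10,2)$ and $\mathfrak{so}(6,5)\subset\mathfrak{so}(6,6)$.*
2. *If $G$ is unimodular and $H$ is compact, then $G$ is reductive. The manifolds that occur are exactly the definite standard spaces and*
$$Sp(1,r)/U(1)Sp(r),\qquad Spin(10,1)/U(5),\qquad \mathbb CH^1\times G_{2(2)}/U(2),$$
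$$\mathbb CH^1\times SO(m+2)/(SO(2)\times SO(m)),\qquad \mathbb CP^1\times Spin(6,1)/U(3).$$

The last two entries, of signatures $(m,1)$ and $(4,3)$, are absent from the main theorem in the arXiv version of [AC].

*Proof.* (1) By the preceding proof and Lemma 4, a semisimple subalgebra is transitive exactly when its complex group is transitive on $X$.

By Onishchik's theorem [On], a connected complex semisimple group acting transitively on a flag variety is, factor by factor, the full connected automorphism group, with three exceptions. These are $Sp_{2r}$ on $\mathbb P^{2r-1}$, $G_2$ on the five-dimensional quadric, and $Spin_{2r-1}$ on the spinor variety of $Spin_{2r}$.

Among the factors of our varieties $X$, the third exception occurs for $r=3,4,6$. The case $r=3$ is $Sp_4$ on $\mathbb P^3$, and $r=4$ is the six-dimensional quadric. The statement lists the real forms of these inclusions whose ambient algebra appears in the table. Here we use that the spin module of $\mathfrak{so}(a,7-a)$ is real for $a=7,4$ and quaternionic for $a=6,5$.

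(2) The ideal $\mathfrak r=[\mathfrak g,\operatorname{rad}\mathfrak g]$ consists of nilpotent endomorphisms, so $\mathfrak r\cap\mathfrak h=0$. By averaging over $H$, choose an $H$-invariant functional $\vartheta$ that vanishes on $\mathfrak h$ and equals $f$ on $\mathfrak r$. Then $\mathfrak r$ lies in the kernel of $d(f-\vartheta)$. Lemma 3 forces $\mathfrak r=0$, so $G$ is reductive. As before, we may assume that it is semisimple.

The stabilizer is compact exactly when a Cartan involution fixes the Levi algebra $\mathfrak h_{\mathbb C}$ pointwise. Such an involution lies in the centre of the adjoint Levi subgroup. That centre has one factor $\mathbb C^*$ for each simple factor of $\mathfrak g_{\mathbb C}$, so there are two choices per factor.

For the algebras in the table, these choices are the compact form and the noncompact Hermitian form. The criterion $N\circ\sigma=N$ then gives the negative definite spaces in rows 2–8 and row 2 with $l=0$. Row 1 gives $\mathbb CP^n$ and $\mathbb CH^n$.

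For the exceptional factors, the choices are the compact form and, respectively, $\mathfrak{sp}(1,r)$, $\mathfrak g_{2(2)}$, $\mathfrak{spin}(6,1)$ and $\mathfrak{so}(10,1)$. Comparison with part 1 gives the stated list. ∎

## 7. The hypotheses are needed

**Unimodularity alone does not suffice, nor does a compact stabilizer alone.** We use the r-map [dWVP, Co]. A real cubic form $N$ on $\mathbb R^n$ defines the Lagrangian cone over the points $(1,z,dN_z,-N(z))$. This cone is special wherever $N(\operatorname{Im}z)\ne0$ and the Hessian of $\log|N|$ at $\operatorname{Im}z$ is nondegenerate. Real translations, and real linear maps multiplying $N$ by a positive constant, act as automorphisms. The second fundamental form, viewed as a cubic form, is equivalent to $N$.

Take
$$N(a,b,y)=b\,(ab-\langle y,y\rangle),\qquad y\in\mathbb R^3,$$
with $\langle\,,\rangle$ of signature $(2,1)$. Let $M$ be the tube over $\{b>0,\ ab>\langle y,y\rangle\}$. The Hessian of $-\log N$ at $(1,1,0)$ is $da^2+2db^2+2\langle dy,dy\rangle$, which is nondegenerate. The real translations and the maps
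$$(a,b,y)\mapsto(\lambda^2a,\rho^2b,\lambda\rho y),\qquad (a,b,y)\mapsto(a+2\langle y,c\rangle+b\langle c,c\rangle,\ b,\ y+bc),$$
with $\lambda,\rho>0$ and $c\in\mathbb R^3$, generate a simply transitive group $E$.

The irreducible quadratic factor of $N$ has rank five. A five-dimensional standard space has cubic form $0$, or $tQ(u)$ with $Q$ of rank four. So $M$ is not locally standard, although the stabilizer in $E$ is trivial.

Let $E'\subset SO_0(2,1)$ be a connected two-dimensional subgroup. It normalizes $E$ and fixes $i(1,1,0)$. It acts unimodularly on $\operatorname{Lie}E$, because $SO_0(2,1)$ does. So the modular function of $E\rtimes E'$ maps $E'$ onto $\mathbb R_{>0}$. Its kernel is a unimodular group that is transitive on $M$.

**A perfect group with hypersurface orbits does not suffice.** Start with a standard space outside row 1, with semisimple group $G$ and quartic $q=h^2$. Give $V\oplus V$ the symplectic form
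$$\omega'((v_1,v_2),(v_1',v_2'))=\omega(v_1,v_2')+\omega(v_2,v_1').$$
The tangent bundle $T\mathcal C\subset V\oplus V$ is a Lagrangian cone. It is transverse to its conjugate, because the addition map for $T\mathcal C$ is the tangent map of the one for $\mathcal C$. Its Hesse potential is $h'(v_1,v_2)=dh_{v_1}(v_2)$, so it is special near $(x_0,x_0)$.

The perfect group $G\ltimes\mathfrak g$ acts on this cone. Together with the scalings $(v_1,v_2)\mapsto(tv_1,t^{-1}v_2)$, it has an open orbit through $[(x_0,x_0)]$. However,
$$h'^2=\frac{dq_{v_1}(v_2)^2}{4q(v_1)}$$
is not a polynomial. Otherwise every irreducible factor of the quartic $q$ would be multiple, so $q$ would be a square. Then $J$ would be constant and $\mathcal C$ would be linear. By Theorem B, this homogeneous manifold is not locally standard, and the orbits of $G\ltimes\mathfrak g$ in it are real hypersurfaces.
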